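\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{tcolorbox}
\tcbset{arc=0mm,colframe=white,colback=black!7!white}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
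\newcommand{\WW}{\mathbf{W}}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jq}{\langle q\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ov}{\overline}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\tu}{\tilde{\mathbf{u}}}
\newcommand{\te}{\tilde\eta}
\newcommand{\tT}{\tilde{\mathbf{T}}}
\newcommand{\dq}{\,\mathrm{d}q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Global existence for compressible Hookean dumbbell\\ and Oldroyd-B flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct global solutions with large data for two models of a compressible dilute polymer solution with centre-of-mass diffusion. In two space dimensions we obtain weak solutions of the Navier-Stokes-Fokker-Planck system for Hookean dumbbells and justify its macroscopic closure, the compressible Oldroyd-B system. In three space dimensions we obtain variational solutions of this closure for all data of finite energy. They satisfy the momentum equation without a defect measure and the stress equation as a renormalized inequality, and they coincide with the classical solution whenever one exists.
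\end{abstract}

\section{Introduction}
A small amount of polymer dissolved in a Newtonian solvent makes the fluid elastic. The basic kinetic description replaces each molecule by two beads joined by a spring. The Navier-Stokes equations are then coupled to a Fokker-Planck equation for the distribution of the end-to-end vector. If the spring obeys Hooke's law, the second moments of this distribution formally satisfy a closed equation, and one arrives at the Oldroyd-B model. The Brownian motion of the centre of mass adds a spatial diffusion to both equations. The linear spring law causes a serious analytical difficulty. The elastic stress is of the same size as the elastic energy, so the energy inequality bounds it in $L^1$ only. A sequence of approximate stresses may concentrate in space, or it may be carried by longer and longer molecules.

Most of the available results concern incompressible solvents. In two dimensions the diffusive Oldroyd-B model has global weak and strong solutions \cite{BB,CK}, and the Hookean dumbbell model has been treated in \cite{BS18,La,DS}. In three dimensions one either modifies the free energy \cite{BBM} or works with generalized solutions, in which the momentum equation is relaxed \cite{BS18,DS,ALR}.

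For compressible solvents the kinetic model has global weak solutions if the springs are finitely extensible \cite{BS16a,BS16b,FLS}. Barrett, Lu and S\"uli \cite{BLS} derived the compressible Oldroyd-B model from Hookean dumbbells and proved the existence of weak solutions in two dimensions. Lu and Zhang \cite{LZ} proved weak-strong uniqueness in the same setting. The three-dimensional results for large data that we know of concern modified systems, with a scalar elastic stress \cite{BFM,LP20} or with a shear-thickening viscosity that keeps $\dv\uu$ bounded \cite{LP25}.

Among the problems left open in \cite[Section~1]{BLS} are global existence for the \emph{compressible Hookean dumbbell model in two dimensions} and for the \emph{compressible Oldroyd-B model in three dimensions}. We solve the first problem in the usual class of weak solutions. We solve the second one in a class of variational solutions, modelled on Feireisl's treatment of the temperature equation \cite{F}. This class is wider than the one of \cite{BLS}, since the stretching term is not known to be integrable in three dimensions. We show that it has the weak-strong uniqueness property.

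The proofs rest on the following points.
\begin{itemize}
\item If $\TT$ is the elastic stress and $\PP$ is a positive definite matrix, then $\PP:\TT$ is a nonnegative supersolution of a heat equation with an $L^2$ potential. Its power $2/3$ yields a bound for $\TT$ in $L^{4/3}$. Concave test functions of this kind go back to Boccardo and Gallou\"et \cite{BG}; compare also the vorticity estimates in \cite{Co}.
\item In two dimensions the tails of the second moment obey a linear estimate that needs only $\na\uu\in L^2$. Moment equations are also used in \cite{BS18,La,DS}. The argument of \cite{BS18} relies on additional regularity of the velocity, which is not available for compressible flows.
\item The coupling is mollified and delayed, in the spirit of \cite{CKN}. The classical existence theorem for the compressible Navier-Stokes equations can then be applied on each time step, and only one limit has to be taken.
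\end{itemize}

Section~2 describes the models and collects the tools. Section~3 defines the solutions, and Section~4 states the results. The existence proofs occupy Sections~5--8, and weak-strong uniqueness is proved in Section~9. The Appendix treats the linear Fokker-Planck equation.

\section{Mathematical Model}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, and $T>0$. We write $Q_t=(0,t)\times\Omega$ and $Q=Q_T$. Following \cite{BLS}, the density $\vr$ and the velocity $\uu$ of the solvent satisfy
\begin{tcolorbox}
\begin{equation}\label{eq:NS}
\begin{gathered}
\p_t\vr+\dv(\vr\uu)=0,\qquad
\p_t(\vr\uu)+\dv(\vr\uu\otimes\uu)+\na p(\vr)=\dv\big(\Sv(\na\uu)+\KK\big),\\
p(\vr)=a\vr^\gamma,\qquad
\Sv(\na\uu)=\mu\big(\na\uu+\na\uu^\top-\tfrac2d\dv\uu\,\I\big)+\lambda\dv\uu\,\I,\\
\KK=\TT-\pi(\eta)\I,\qquad \pi(\eta)=L\eta+\zz\eta^2 .
\end{gathered}
\end{equation}
\end{tcolorbox}
\noindent Here $(\na\uu)_{ij}=\p_ju_i$, $\eta$ is the polymer number density and $\TT$ is the elastic stress. In the \emph{Hookean dumbbell model} they are moments of a distribution $\psi(t,x,q)\ge0$, $q\in\R^d$:
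\begin{tcolorbox}
\begin{equation}\label{eq:FP}
\begin{gathered}
\p_t\psi+\dv_x(\uu\psi)+\dv_q\big((\na\uu)q\,\psi\big)=\e\Delta_x\psi+\sigma\dv_q(\na_q\psi+q\psi),\\
\eta=\int_{\R^d}\psi\dq,\qquad \TT=\int_{\R^d}q\otimes q\,\psi\dq .
\end{gathered}
\end{equation}
\end{tcolorbox}
\noindent In the \emph{Oldroyd-B model} they solve the corresponding moment equations:
\begin{tcolorbox}
\begin{equation}\label{eq:OB}
\begin{aligned}
\p_t\eta+\dv(\eta\uu)&=\e\Delta\eta,\\
\p_t\TT+\textstyle\sum_j\p_j(u_j\TT)-(\na\uu)\TT-\TT(\na\uu)^\top&=\e\Delta\TT+2\sigma(\eta\I-\TT).
\end{aligned}
\end{equation}
\end{tcolorbox}
\noindent We have absorbed the constant $k$ of \cite{BLS} into $\psi$ and omitted the body force. On $\p\Omega$ we impose $\uu=0$ and homogeneous Neumann conditions for $\psi$, $\eta$ and $\TT$. The initial values of $\vr,\vr\uu,\psi,\eta,\TT$ are $\vr_0,\mm_0,\psi_0,\eta_0,\TT_0$. The energy consists of a fluid part and a polymer part,
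\begin{gather*}
E_{fl}=\int_\Omega\Big(\frac{|\vr\uu|^2}{2\vr}+H(\vr)\Big),\qquad
E_{pol}=\int_\Omega\Big(G(\eta)+\frac12\tr\TT\Big),\\
H(\vr)=\frac{a\vr^\gamma}{\gamma-1},\qquad G(\eta)=L(\eta\ln\eta-\eta+1)+\zz\eta^2 .
\end{gather*}
The polymer contribution to the energy balance is
\[
D_{pol}=4\e L|\na\sqrt\eta|^2+2\e\zz|\na\eta|^2+\sigma(\tr\TT-d\eta).
\]

Let $\mathcal P$ be the set of symmetric positive definite matrices. The stress equation in \eqref{eq:OB} is equivalent to the family of scalar equations for $s=\PP:\TT$, $\PP\in\mathcal P$,
\begin{equation}\label{eq:s}
\p_ts+\dv(s\uu)-\e\Delta s=F_\PP(\uu,\eta,\TT):=2\PP\TT:\na\uu+2\sigma(\eta\tr\PP-s).
\end{equation}
If $\TT$ is positive semidefinite, then each of these scalars controls the whole tensor:
\begin{equation}\label{eq:cone}
|\TT|\le\tr\TT\le C_\PP\,\PP:\TT .
\end{equation}

\subsection{Assumptions}
Throughout, $\Omega$ is a bounded domain of class $C^{2,\alpha}$ with $\alpha>0$, and
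\begin{equation}\label{eq:A1}
\begin{gathered}
a,\mu,\e,\sigma,L>0,\qquad \lambda,\zz\ge0,\qquad \gamma>d/2,\\
0\le\vr_0\in L^\gamma(\Omega),\qquad \mm_0=0\text{ on }\{\vr_0=0\},\qquad |\mm_0|^2/\vr_0\in L^1(\Omega).
\end{gathered}
\end{equation}
For the Oldroyd-B model we assume only that the energy is finite:
\begin{equation}\label{eq:A2}
\eta_0\ge0,\qquad G(\eta_0)\in L^1(\Omega),\qquad \TT_0=\TT_0^\top\ge0,\qquad \TT_0\in L^1(\Omega).
\end{equation}
For the dumbbell model we take $L=2$, which is the value in the Kramers formula. With $\jq=(1+|q|^2)^{1/2}$ we assume, for some $r\in(1,2]$,
\begin{equation}\label{eq:A3}
\psi_0\ge0,\quad \psi_0\ln\psi_0\in L^1(\Omega\times\R^d),\quad \int_{\R^d}\jq^2\psi_0\dq\in L^r(\Omega),\quad \zz\eta_0^2\in L^1(\Omega).
\end{equation}
In this case $\eta_0$ and $\TT_0$ are the moments of $\psi_0$, and they satisfy \eqref{eq:A2}.

\subsection{Preliminaries}
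We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $L^p(X)$ for $L^p(0,T;X)$, and $C(X)$, $C_w(X)$ for the continuous and weakly continuous functions on $[0,T]$. We set $[f]_0^t=f(t)-f(0)$, where $f(0)$ is always computed from the initial data. The Maxwellian is $M=(2\pi)^{-d/2}e^{-|q|^2/2}$. We fix a smooth concave function $\theta$ with $\theta(z)=z$ for $z\le1$ and $\theta(z)=2$ for $z\ge3$, and put $\theta_k(z)=k\theta(z/k)$.

A pair with $0\le\vr\in C_w(L^\gamma)$ and $\uu\in L^2(H^1_0)$ is a \emph{renormalized solution} of the continuity equation if, after extension by zero,
\begin{equation}\label{eq:ren}
\p_tb(\vr)+\dv\big(b(\vr)\uu\big)=\big(b(\vr)-\vr b'(\vr)\big)\dv\uu\quad\text{in }\mathcal D'\big((0,T)\times\R^d\big)
\end{equation}
for $b(z)=z$ and for all $b\in C^1([0,\infty))$ with compactly supported derivative.

\begin{Proposition}[\cite{Lions,FNP,F,NS}]\label{prop:NS}
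Assume \eqref{eq:A1} and let $\bg\in L^\infty(Q)$. There is a renormalized solution $(\vr,\uu)$ of the continuity equation with $\vr\uu\in C_w(L^{2\gamma/(\gamma+1)})$ and initial values $(\vr_0,\mm_0)$, which solves the momentum equation in $\mathcal D'(Q)$ with $\bg$ in place of $\dv\KK$. Moreover,
\[
[E_{fl}]_0^t+\int_{Q_t}\Sv(\na\uu):\na\uu\le\int_{Q_t}\bg\cdot\uu\qquad\text{for all }t\in[0,T].
\]
\end{Proposition}
For $d=3$ this is \cite[Theorem~7.7]{NS}. For $d=2$ see \cite[Chapter~7]{F}. There the force is written as $\vr\mathbf f$, but it enters only as a term of lower order, and a fixed bounded $\bg$ requires no change in the proof. The energy inequality extends from almost all to all $t$ because $E_{fl}$ is weakly lower semicontinuous in $(\vr,\vr\uu)$. Note also that
\begin{equation}\label{eq:korn}
\int_\Omega\Sv(\na\uu):\na\uu\ge\mu\|\na\uu\|_2^2\qquad\text{for }\uu\in H^1_0(\Omega).
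\end{equation}

\begin{Lemma}[{\cite[Propositions~4.3 and 6.3]{F}}]\label{lem:osc}
Let $\gamma>d/2$. Every renormalized solution satisfies $\vr\in C(L^1)$. Suppose that renormalized solutions $(\vr_n,\uu_n)$ converge to $(\vr,\uu)$ in $C_w(L^\gamma)$ and weakly in $L^2(H^1_0)$, respectively, and that
\[
\sup_{k\ge1}\ \limsup_{n\to\infty}\|\theta_k(\vr_n)-\theta_k(\vr)\|_{L^{\gamma+1}(Q)}<\infty .
\]
Then $(\vr,\uu)$ is a renormalized solution.
\end{Lemma}

Let $\cA=\na\Delta^{-1}$ and $\cR=\na\na\Delta^{-1}$ on $\R^d$. For a scalar $B$, $\cR[B]$ is a symmetric matrix with trace $B$. For a vector field we put $\cR[\mathbf V]_i=\sum_j\cR_{ij}[V_j]$.

\begin{Lemma}[\cite{FNP,F}]\label{lem:comm}
Let $B_n\wto B$ in $L^{p_1}(\R^d)$ and $\mathbf V_n\wto\mathbf V$ in $L^{p_2}(\R^d)$, where $p_1,p_2<\infty$ and $1/p_1+1/p_2=1/p_3<1$. Then $B_n\cR[\mathbf V_n]-\cR[B_n]\mathbf V_n\wto B\cR[\mathbf V]-\cR[B]\mathbf V$ in $L^{p_3}(\R^d)$.
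\end{Lemma}

\begin{Lemma}[{\cite[Corollary~4]{Simon}}]\label{lem:AL}
Let $D$ be a bounded Lipschitz domain. Let $f_n$ be bounded in $L^1(W^{1,1}(D))$, and let $\p_tf_n=\dv\mathbf a_n+c_n$ with $\mathbf a_n,c_n$ bounded in $L^1((0,T)\times D)$. Then $\{f_n\}$ is relatively compact in $L^1((0,T)\times D)$.
\end{Lemma}

Finally, let $\mathcal X=\{s\in L^2(H^1):\p_ts\in L^2((H^1)^*)\}$. This space is continuously embedded in $C(L^2)$ and compactly embedded in $L^2(Q)$. For $\Phi=\Phi(t,x,s)$ we set
\[
\cL(\Phi;s,\vv,F)=\p_t\Phi+\vv\cdot\na_x\Phi+(\Phi-s\Phi_s)\dv\vv+\Phi_sF-\e\Phi_{ss}|\na s|^2-\e\na_x\Phi_s\cdot\na s,
\]
where $\Phi$ and its partial derivatives are evaluated at $(t,x,s(t,x))$.

\begin{Lemma}\label{lem:chain}
Let $\vv\in L^2(W^{1,\infty})$ vanish on $\p\Omega$ and let $F\in L^2(Q)$. Let $0\le s\in\mathcal X$ be a weak solution of the Neumann problem for $\p_ts+\dv(s\vv)-\e\Delta s=F$. If $\Phi\in C^2(\ov Q\times[0,\infty))$ has bounded second derivatives, then
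\[
\Big[\int_\Omega\Phi\Big]_0^t=\int_{Q_t}\cL(\Phi;s,\vv,F)\qquad\text{for all }t\in[0,T].
\]
\end{Lemma}
\begin{proof}
Test with $\Phi_s\in L^2(H^1)$, use the chain rule in $\mathcal X$, and integrate the convective term by parts.
\end{proof}

\section{Weak solutions}
We call $\Phi\in C^2(\ov Q\times[0,\infty))$ \emph{admissible} if it is concave in $s$ and there is $s_*$ such that $\Phi_s=0$ for $s\ge s_*$.

\begin{Definition}\label{def:var}
A quadruple $(\vr,\uu,\eta,\TT)$ is a \emph{variational solution} of the Oldroyd-B model \eqref{eq:NS}, \eqref{eq:OB} if $\eta\ge0$, $\TT=\TT^\top\ge0$,
\begin{gather*}
\vr\uu\in C_w(L^{2\gamma/(\gamma+1)}),\qquad \vr|\uu|^2,\,G(\eta)\in L^\infty(L^1),\qquad \sqrt\eta,\,\zz\eta\in L^2(H^1),\\
\TT\in L^\infty(L^1)\cap L^{4/3}(Q),\qquad (1+\PP:\TT)^{1/3}\in L^2(H^1)\quad\text{for all }\PP\in\mathcal P,
\end{gather*}
and the following conditions hold.
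\begin{enumerate}[(i)]
\item $(\vr,\uu)$ is a renormalized solution of the continuity equation, the momentum equation in \eqref{eq:NS} holds in $\mathcal D'(Q)$, and $(\vr,\vr\uu)(0)=(\vr_0,\mm_0)$.
\item For all $\varphi\in C^1(\ov Q)$ and almost all $t$,
\[
\Big[\int_\Omega\eta\varphi\Big]_0^t=\int_{Q_t}\big(\eta\,\p_t\varphi+\eta\uu\cdot\na\varphi-\e\na\eta\cdot\na\varphi\big).
\]
\item For all $\PP\in\mathcal P$, all admissible $\Phi$ and almost all $t$, the function $s=\PP:\TT$ satisfies
\begin{equation}\label{eq:renT}
\Big[\int_\Omega\Phi\Big]_0^t\ge\int_{Q_t}\cL\big(\Phi;s,\uu,F_\PP(\uu,\eta,\TT)\big).
\end{equation}
\item For almost all $t$,
\begin{equation}\label{eq:energy}
[E_{fl}+E_{pol}]_0^t+\int_{Q_t}\big(\Sv(\na\uu):\na\uu+D_{pol}\big)\le0 .
\end{equation}
\end{enumerate}
\end{Definition}
All terms in \eqref{eq:renT} are integrable, because on $\{s\le s_*\}$ the tensor $\TT$ is bounded by \eqref{eq:cone} and $\na s$ is square integrable.

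\begin{Definition}\label{def:weak}
Let $L=2$. A triple $(\vr,\uu,\psi)$ is a \emph{weak solution} of the dumbbell model \eqref{eq:NS}, \eqref{eq:FP} if $\psi\ge0$,
\[
\jq^2\psi,\ \psi\ln\psi\in L^\infty(L^1(\Omega\times\R^d)),\qquad \sqrt\psi\in L^2(H^1(\Omega\times\R^d)),
\]
and the following conditions hold. The moments $\eta,\TT$ of $\psi$ lie in $L^2(Q)$. The quadruple $(\vr,\uu,\eta,\TT)$ has the regularity of Definition~\ref{def:var} and satisfies (i). For all $\varphi\in C_c^\infty([0,T)\times\ov\Omega\times\R^d)$,
\begin{multline}\label{eq:weakFP}
\int_{Q\times\R^d}\psi\big(\p_t\varphi+\uu\cdot\na_x\varphi+(\na\uu)q\cdot\na_q\varphi\big)+\int_{\Omega\times\R^d}\psi_0\varphi(0)\\
=\int_{Q\times\R^d}\big(\e\na_x\psi\cdot\na_x\varphi+\sigma(\na_q\psi+q\psi)\cdot\na_q\varphi\big).
\end{multline}
For almost all $t$,
\begin{equation}\label{eq:free}
\Big[E_{fl}+\zz\|\eta\|_2^2+\int_{\Omega\times\R^d}\psi\ln\frac\psi M\Big]_0^t+\int_{Q_t}\big(\Sv(\na\uu):\na\uu+2\e\zz|\na\eta|^2+D_{kin}\big)\le0,
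\end{equation}
where $D_{kin}=\int_{\R^d}\big(4\e|\na_x\sqrt\psi|^2+\sigma|2\na_q\sqrt\psi+q\sqrt\psi|^2\big)\dq$.
\end{Definition}

Inequality \eqref{eq:renT} allows an additional source of stress, while \eqref{eq:energy} forbids a source of energy. For smooth functions the two together are equivalent to the stress equation. By a \emph{classical solution} we mean a solution of \eqref{eq:NS}, \eqref{eq:OB} of class $C^2(\ov Q)$ with $\vr,\eta>0$ and $\TT\ge0$ on $\ov Q$, which satisfies the initial and boundary conditions.

\begin{Lemma}\label{lem:compat}
A quadruple of class $C^2(\ov Q)$ with $\vr,\eta>0$ on $\ov Q$ is a variational solution if and only if it is a classical solution.
\end{Lemma}
\begin{proof}
In either case \eqref{eq:NS} and the problem for $\eta$ hold classically. Testing with $\uu$ and $G'(\eta)$ gives
\[
\Big[E_{fl}+\int_\Omega G(\eta)\Big]_0^t+\int_{Q_t}\big(\Sv(\na\uu):\na\uu+\e G''(\eta)|\na\eta|^2\big)=-\int_{Q_t}\TT:\na\uu .
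\]
Since
\begin{equation}\label{eq:Fhalf}
F_{\I/2}=\TT:\na\uu+\sigma(d\eta-\tr\TT),
\end{equation}
the left-hand side of \eqref{eq:energy} equals $[\int_\Omega\frac12\tr\TT]_0^t-\int_{Q_t}F_{\I/2}$. Hence, by Lemma~\ref{lem:chain}, a classical solution satisfies \eqref{eq:renT} and \eqref{eq:energy} with equality.

Conversely, let $\mathbf R$ be the left-hand side minus the right-hand side of the stress equation. Take $\Phi=\varphi(t,x)\beta(s)$ in \eqref{eq:renT}, where $\varphi\ge0$ and $\beta$ is admissible with $\beta(s)=s$ on the range of $s$. This gives
\[
\int_{Q_t}\varphi\,\PP:\mathbf R+\e\int_0^t\!\!\int_{\p\Omega}\varphi\,\PP:\p_n\TT+\int_\Omega\varphi(0)\,\PP:\big(\TT|_{t=0}-\TT_0\big)\ge0 .
\]
So the three matrices are positive semidefinite. For $\varphi=1$ and $\PP=\I/2$ this sum is the left-hand side of \eqref{eq:energy}. Thus their traces vanish, and the matrices are zero.
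\end{proof}

\section{Main Results}
We now state the existence results for the two models and the uniqueness result. The time $T>0$ is arbitrary.

\begin{tcolorbox}
\begin{Theorem}\label{thm:FP}
Let $d=2$ and $L=2$, and assume \eqref{eq:A1} and \eqref{eq:A3}. Then the compressible Hookean dumbbell model has a weak solution in the sense of Definition~\ref{def:weak}. The associated quadruple $(\vr,\uu,\eta,\TT)$ is a variational solution of the Oldroyd-B model and satisfies \eqref{eq:OB} in $\mathcal D'(Q)$.
\end{Theorem}
\begin{Theorem}\label{thm:OB}
Let $d\in\{2,3\}$, and assume \eqref{eq:A1} and \eqref{eq:A2}. Then the compressible Oldroyd-B model has a variational solution in the sense of Definition~\ref{def:var}.
\end{Theorem}
\begin{Theorem}\label{thm:WS}
Let $d\in\{2,3\}$ and assume \eqref{eq:A1}. If the Oldroyd-B model has a classical solution on $[0,T]$, then every variational solution with the same initial data coincides with it.
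\end{Theorem}
\end{tcolorbox}

\begin{Remark}\leavevmode
\begin{itemize}
\item The quadratic polymer pressure is not needed, that is, $\zz=0$ is allowed.
\item For $r=2$ the moment condition in \eqref{eq:A3} is the assumption $\eta_0,\TT_0\in L^2(\Omega)$ made in \cite{BLS}.
\item For $d=3$ we claim neither equality in \eqref{eq:renT} nor integrability of $(\na\uu)\TT$. The other three equations hold in the sense of distributions.
\end{itemize}
\end{Remark}

\begin{Remark}
Theorems~\ref{thm:FP} and \ref{thm:OB} are proved together, in four steps.
\begin{enumerate}[1)]
\item We solve a system in which the coupling is mollified and delayed.
\item We derive uniform bounds for the energy, the stress, the tails of $\psi$ and the pressure.
\item We extract a subsequence along which the polymer quantities converge strongly.
\item We prove strong convergence of the density and pass to the limit.
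\end{enumerate}
\end{Remark}

\section{Approximation}
We use the kinetic equation to approximate both models. This makes the approximate stress positive semidefinite.

\subsection{The Fokker-Planck equation with a given velocity}
The following linear result is proved in the Appendix.

\begin{Lemma}\label{lem:lin}
Let $\vv\in L^2(W^{1,\infty})$ vanish on $\p\Omega$. Let $\psi_0\ge0$ and $\jq^k\psi_0\in L^2(\Omega\times\R^d)$ for all $k$. Then the Neumann problem for \eqref{eq:FP}, with $\vv$ in place of $\uu$, has a unique weak solution such that
\[
\jq^k\psi\in L^2(H^1(\Omega\times\R^d)),\qquad \jq^k\p_t\psi\in L^2\big(H^1(\Omega\times\R^d)^*\big)\qquad\text{for all }k .
\]
For fixed $\psi_0$ and $k$ these norms are bounded on bounded sets of velocities. Moreover, $\psi\ge0$ and
\begin{equation}\label{eq:entropy}
\Big[\int_{\Omega\times\R^d}\psi\ln\frac\psi M\Big]_0^t+\int_{Q_t}D_{kin}\le\int_{Q_t}(\TT-2\eta\I):\na\vv .
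\end{equation}
\end{Lemma}

Let $f(q)$ be smooth, with derivatives of polynomial growth. By Lemma~\ref{lem:lin} the moment $s=\int f\psi\dq$ belongs to $\mathcal X$ and solves the Neumann problem for
\begin{equation}\label{eq:moment}
\p_ts+\dv(s\vv)-\e\Delta s=\int_{\R^d}\big(\na f\cdot(\na\vv)q+\sigma(\Delta f-q\cdot\na f)\big)\psi\dq .
\end{equation}
The right-hand side lies in $L^2(Q)$. In particular, $\eta\ge0$ and $\TT\ge0$ solve \eqref{eq:OB} and \eqref{eq:s} with velocity $\vv$, and $\int_\Omega\eta$ is constant. We apply Lemma~\ref{lem:chain} to $\eta$ with $\Phi=s^2$, and with $\Phi=(s+\delta)\ln(s+\delta)$, $\delta\to0$. This gives
\begin{equation}\label{eq:etabal}
\Big[\int_\Omega\eta^2\Big]_0^t+2\e\int_{Q_t}|\na\eta|^2=-\int_{Q_t}\eta^2\dv\vv,\quad
\Big[\int_\Omega\eta\ln\eta\Big]_0^t+4\e\int_{Q_t}|\na\sqrt\eta|^2=-\int_{Q_t}\eta\dv\vv .
\end{equation}
Together with the integral of \eqref{eq:s} for $\PP=\I/2$, we obtain
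\begin{equation}\label{eq:polbal}
[E_{pol}]_0^t+\int_{Q_t}D_{pol}=\int_{Q_t}\KK:\na\vv .
\end{equation}

\subsection{The delayed system}
In the setting of Theorem~\ref{thm:FP} we take $\psi_{0n}=\min(\psi_0,nM)$, with moments $\eta_{0n},\TT_{0n}$. In the setting of Theorem~\ref{thm:OB} we put
\[
\eta_{0n}=\min(\eta_0,n)+\tfrac1n,\qquad \TT_{0n}=\TT_0\mathbf 1_{\{\tr\TT_0\le n\}}+\tfrac1n\I,
\]
and we let $\psi_{0n}(x,\cdot)$ be the centred Gaussian with mass $\eta_{0n}(x)$ and second moment $\TT_{0n}(x)$. In both cases $\psi_{0n}$ satisfies the hypotheses of Lemma~\ref{lem:lin}. By dominated convergence, $\eta_{0n}$, $G(\eta_{0n})$ and $\TT_{0n}$ converge in $L^1(\Omega)$ to $\eta_0$, $G(\eta_0)$ and $\TT_0$. In the first case also $\psi_{0n}\ln(\psi_{0n}/M)\to\psi_0\ln(\psi_0/M)$ in $L^1$.

Let $\omega_n$ be an even mollifier supported in the ball of radius $1/n$. Choose $\chi_n\in C_c^\infty(\Omega;[0,1])$ with $|\na\chi_n|\le Cn$, such that $\chi_n=0$ within distance $2/n$ of $\p\Omega$ and $\chi_n=1$ beyond distance $4/n$. Functions on $\Omega$ are extended by zero. We define
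\[
J_n\uu=\omega_n*(\chi_n\uu),\qquad \bg_n[\KK]=\chi_n\dv(\omega_n*\KK).
\]
Then $J_n\uu\in C_c^\infty(\Omega)$, $\|J_n\uu\|_{W^{1,\infty}}\le C_n\|\uu\|_2$ and $\|\bg_n[\KK]\|_\infty\le C_n\|\KK\|_1$. For $\uu\in H^1_0(\Omega)$, integration by parts and Hardy's inequality give
\begin{equation}\label{eq:dual}
\int_\Omega\bg_n[\KK]\cdot\uu=-\int_\Omega\KK:\na J_n\uu,\qquad \|J_n\uu\|_{H^1}\le C\|\na\uu\|_2,
\end{equation}
with $C$ independent of $n$.

For $h>0$ let $\KK^h(t)=\KK(t-h)$ if $t>h$, and $\KK^h(t)=0$ otherwise. We construct $(\vr,\uu,\psi)$, with initial data $(\vr_0,\mm_0,\psi_{0n})$, successively on the intervals $[jh,(j+1)h]\cap[0,T]$. On each interval $\KK^h$ is already known and bounded in $L^1(\Omega)$. Proposition~\ref{prop:NS} gives $(\vr,\uu)$ for the force $\bg_n[\KK^h]$. Lemma~\ref{lem:lin} then gives $\psi$, and hence $\KK$, for the velocity $\vv=J_n\uu$. The final values are admissible data for the next interval. Since $\vr\in C(L^1)$ and $\vr\uu$ is weakly continuous, the pieces join to a solution on $[0,T]$. By \eqref{eq:dual},
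\begin{equation}\label{eq:delay}
[E_{fl}]_0^t+\int_{Q_t}\Sv(\na\uu):\na\uu\le-\int_{Q_t}\KK^h:\na\vv .
\end{equation}

\begin{Lemma}\label{lem:delay}
For fixed $n$ and sufficiently small $h$,
\begin{equation}\label{eq:fluidbal}
[E_{fl}]_0^t+\int_{Q_t}\Sv(\na\uu):\na\uu\le-\int_{Q_t}\KK:\na\vv+\frac1n\qquad\text{for all }t\in[0,T].
\end{equation}
\end{Lemma}
\begin{proof}
Put $R=E_{fl}(0)+E_{pol}(0)+\sigma dT\|\eta_{0n}\|_1+1$. Let $t_h$ be the largest $t\le T$ with $\mu\int_{Q_t}|\na\uu|^2\le R+1$. The velocities $\vv\mathbf 1_{(0,t_h)}$ are bounded in $L^2(W^{1,\infty})$, uniformly in $h$. By Lemma~\ref{lem:lin} the moments $(\eta,\TT)$ which they generate are bounded in $\mathcal X$. They are therefore bounded in $L^\infty(L^2)$ and relatively compact in $L^2(Q)$, so the corresponding stresses form a relatively compact subset of $L^2(L^1)$. These stresses agree with $\KK$ on $(0,t_h)$. Translations in time are uniformly continuous on compact sets, and hence
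\[
\|\KK-\KK^h\|_{L^2(0,t_h;L^1)}\,\|\na\vv\|_{L^2(0,t_h;L^\infty)}\le1/n
\]
for small $h$. By \eqref{eq:delay}, inequality \eqref{eq:fluidbal} holds for $t\le t_h$. Adding \eqref{eq:polbal} and using \eqref{eq:korn}, we get $\mu\int_{Q_{t_h}}|\na\uu|^2\le R$. This forces $t_h=T$.
\end{proof}

We fix such an $h=h_n\le1/n$ and denote the resulting functions by $\vr_n,\uu_n,\vv_n,\psi_n,\eta_n,\TT_n,\KK_n$. On each compact subset of $\Omega$ and for large $n$, the force in the momentum equation equals $\dv\GG_n$, where $\GG_n=\omega_n*\KK_n^{h_n}$.

\section{A priori Estimates}
All bounds in this section are uniform in $n$.

\subsection{Energy inequality}
The sum of \eqref{eq:polbal} and \eqref{eq:fluidbal} is
\begin{equation}\label{eq:energyn}
[E_{fl}+E_{pol}]_0^t+\int_{Q_t}\big(\Sv(\na\uu_n):\na\uu_n+D_{pol}\big)\le\frac1n .
\end{equation}
Since $\int_\Omega\eta_n$ is conserved, we conclude with \eqref{eq:korn} and \eqref{eq:dual} that
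\begin{equation}\label{eq:bounds}
\begin{aligned}
&\vr_n^\gamma,\ \vr_n|\uu_n|^2,\ G(\eta_n),\ \TT_n&&\text{are bounded in }L^\infty(L^1),\\
&\uu_n,\ \vv_n,\ \sqrt{\eta_n},\ \zz\eta_n&&\text{are bounded in }L^2(H^1).
\end{aligned}
\end{equation}
The space $L^\infty(L^2)\cap L^2(H^1)$ is embedded in $L^{10/3}(Q)\cap L^6(L^{18/7})$. Therefore
\begin{equation}\label{eq:eta}
\eta_n\text{ is bounded in }L^3(L^{9/7}),\qquad \pi(\eta_n)\text{ is bounded in }L^{5/3}(Q).
\end{equation}
Since $\gamma>d/2$, we can fix $\kappa<\infty$ with $H^1(\Omega)\subset L^\kappa(\Omega)$ and $1/\gamma+2/\kappa<1$. For $d=3$ we take $\kappa=6$. By H\"older's inequality and interpolation, $\vr_n\uu_n$ is bounded in $L^\infty(L^{2\gamma/(\gamma+1)})$, and $\vr_n\uu_n\otimes\uu_n$ is bounded in $L^c(Q)$ for some $c>1$.

\subsection{Elastic stress}
\begin{Lemma}\label{lem:key}
For every $\PP\in\mathcal P$ the functions $(1+\PP:\TT_n)^{1/3}$ are bounded in $L^2(H^1)\cap L^4(Q)$. Consequently, $\TT_n$, $\KK_n$ and $\GG_n$ are bounded in $L^{4/3}(Q)$.
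\end{Lemma}
\begin{proof}
Let $s=\PP:\TT_n$ and $w=(1+s)^{1/3}$. By \eqref{eq:cone} and $\eta_n\ge0$,
\[
F_\PP(\vv_n,\eta_n,\TT_n)\ge-C(1+|\na\vv_n|)\,s .
\]
We apply Lemma~\ref{lem:chain} with $\Phi=(1+s)^{2/3}=w^2$. Here $0\le s\Phi_s\le\Phi$ and $-\Phi_{ss}|\na s|^2=2|\na w|^2$. Hence
\[
2\e\int_Q|\na w|^2\le\int_\Omega w^2(T)+C\int_0^T(1+\|\na\vv_n\|_2)\,\|w^2\|_2 .
\]
By \eqref{eq:bounds}, $\|w\|_3^3=\int_\Omega(1+s)$ is bounded on $[0,T]$. Thus
\begin{equation}\label{eq:w4}
\|w^2\|_2\le\|w\|_3\|w\|_6\le C\|w\|_{H^1}.
\end{equation}
It follows that $\|w\|_{L^2(H^1)}^2\le C+C\|w\|_{L^2(H^1)}$, which is the first bound. Squaring and integrating \eqref{eq:w4} gives the bound in $L^4(Q)$. The last assertion follows from \eqref{eq:cone} and \eqref{eq:eta}.
\end{proof}

\subsection{Tails of the distribution}
\begin{Lemma}\label{lem:tail}
In the setting of Theorem~\ref{thm:FP}, the moments $\int\jq^2\psi_n\dq$ are bounded in $L^{2r}(Q)$, and
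\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\ \sup_n\ \sup_{t\in[0,T]}\Big\|\int_{|q|>R}\jq^2\psi_n(t)\dq\Big\|_r=0 .
\end{equation}
Moreover, $\psi_n\ln(\psi_n/M)$ is bounded in $L^\infty(L^1(\Omega\times\R^2))$, and $\sqrt{\psi_n}$ is bounded in $L^2(H^1(\Omega\times\R^2))$.
\end{Lemma}
\begin{proof}
For $R\ge0$ let
\[
f_R(q)=\frac{\jq^4}{R^2+\jq^2},\qquad s=\int_{\R^2}f_R\psi_n\dq .
\]
We have $\jq|\na f_R|+|\Delta f_R|\le Cf_R$ with $C$ independent of $R$. So the right-hand side of \eqref{eq:moment} is bounded in absolute value by $C(1+|\na\vv_n|)s$. We use Lemma~\ref{lem:chain} with $\Phi=(s+\delta)^r$ and write $y=(s+\delta)^{r/2}$. Ladyzhenskaya's inequality in two dimensions yields
\[
\frac{\mathrm d}{\mathrm dt}\|y\|_2^2+\frac{4\e(r-1)}r\|\na y\|_2^2\le C(1+\|\na\vv_n\|_2)\|y\|_4^2\le C(1+\|\na\vv_n\|_2)\|y\|_2\|y\|_{H^1}.
\]
We apply the inequalities of Young and Gronwall, use \eqref{eq:bounds}, and let $\delta\to0$. Since $\psi_{0n}\le\psi_0$, we obtain
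\[
\sup_t\|s(t)\|_r+\|s\|_{L^{2r}(Q)}\le C\Big\|\int_{\R^2}f_R\psi_0\dq\Big\|_r,
\]
with $C$ independent of $n$ and $R$. The case $R=0$ is the first assertion. As $R\to\infty$ the right-hand side tends to zero, by \eqref{eq:A3} and dominated convergence. Since $f_R\ge\jq^2/2$ for $|q|>R$, this proves \eqref{eq:tail}.

In particular $\eta_n$ and $\TT_n$ are bounded in $L^2(Q)$, so the right-hand side of \eqref{eq:entropy} is bounded. The remaining bounds follow, because $\psi\ln(\psi/M)\ge-M$.
\end{proof}

\subsection{Pressure}
We use the test functions of Lions and Feireisl \cite{Lions,F} and keep track of the elastic stress. Put
\[
\nu=2\mu(1-\tfrac1d)+\lambda>0,\qquad \Sv'=\mu(\na\uu-\na\uu^\top)+\nu\dv\uu\,\I .
\]

\begin{Lemma}\label{lem:id}
Let $\zeta\in C_c^\infty(Q)$, $\vr\in L^\infty(L^\gamma)$, $\uu\in L^2(H^1_0)$, $\Pi\in L^1_{loc}(Q)$ and $\GG\in L^{4/3}(Q)$. Suppose that
\[
\p_t(\vr\uu)+\dv(\vr\uu\otimes\uu)+\na\Pi=\dv\big(\Sv(\na\uu)+\GG\big)
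\]
near the support of $\zeta$. Let $B\in L^\infty(Q)$ and $Z\in L^2(Q)$, extended by zero, satisfy $\p_tB+\dv(B\uu)=Z$ in $\mathcal D'((0,T)\times\R^d)$. Then
\begin{align}
\int_Q\zeta(\Pi-\nu\dv\uu)B={}&\int_Q\zeta\,\GG:\cR[B]+\int_Q\zeta\vr\uu\cdot\big(\cR[B\uu]-\cR[B]\uu\big)-\int_Q\zeta\vr\uu\cdot\cA[Z]\nonumber\\
&-\int_Q\big(\p_t\zeta\,\vr\uu+(\vr\uu\otimes\uu+\Pi\I-\Sv'-\GG)\na\zeta\big)\cdot\cA[B].\label{eq:id}
\end{align}
\end{Lemma}
\begin{proof}
We may replace $\Sv(\na\uu)$ by $\Sv'$, since both have the same divergence. Test with $\zeta\cA[B]$, and use
\[
\p_t\cA[B]=\cA[Z]-\cR[B\uu],\qquad \I:\cR[B]=B,\qquad \Sv':\cR[B]=\nu B\dv\uu .
\]
To justify this, first mollify the equation for $B$ in $x$. The mollified $B$ converges boundedly almost everywhere, which suffices for the terms with $\Pi$. The other terms converge because $\cR$ is bounded on $L^c(\R^d)$ for $1<c<\infty$ and $1/\gamma+2/\kappa<1$.
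\end{proof}

Fix $\ell\ge4$ with $1/\gamma+2/\kappa+1/\ell\le1$. We apply \eqref{eq:id} to the approximate solutions, with $\zeta\ge0$, $n$ large, and
\[
B=\theta_k\big((1+\vr_n)^{\gamma/\ell}-1\big).
\]
The function $Z$ is given by \eqref{eq:ren}. Uniformly in $k$ and $n$, $B$ and $\cR[B]$ are bounded in $L^\infty(L^\ell)$, $\cA[B]$ is bounded in $L^\infty(Q)$, and $Z$ is bounded in $L^2(L^{2\ell/(\ell+2)})$. By the inequalities of H\"older and Sobolev, $\cR[B\uu]$, $\cR[B]\uu$ and $\cA[Z]$ are then bounded in $L^2(L^c(\Omega))$ with $1/c=1/\kappa+1/\ell$. In view of \eqref{eq:bounds} and Lemma~\ref{lem:key}, the right-hand side of \eqref{eq:id} is bounded, and so is $\int_Q\zeta B\dv\uu_n$. Letting $k\to\infty$, we find that
\begin{equation}\label{eq:pressure}
p(\vr_n)\text{ is bounded in }L^{1+1/\ell}\text{ on each compact subset of $Q$, for large }n.
\end{equation}

\section{Compact Embeddings}
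We now extract convergent subsequences, which we do not relabel. First, $\uu_n\wto\uu$ in $L^2(H^1_0)$. The adjoints of $J_n$ converge strongly to the identity on $L^2(\Omega)$, so \eqref{eq:bounds} also gives
\begin{equation}\label{eq:v}
\vv_n\wto\uu\quad\text{in }L^2(H^1_0).
\end{equation}

\subsection{Polymer density and elastic stress}
The functions $\na\eta_n=2\sqrt{\eta_n}\na\sqrt{\eta_n}$ and $\eta_n\vv_n$ are bounded in $L^1(Q)$. By Lemma~\ref{lem:AL}, $\eta_n\to\eta$ in $L^1(Q)$ and almost everywhere.

Let $s_n=\PP:\TT_n$ and $\beta(s)=s/(1+s)$. Lemma~\ref{lem:chain} with $\Phi=\varphi(t,x)\beta(s)$ shows that
\[
\p_t\beta(s_n)=\dv\big(\e\na\beta(s_n)-\beta(s_n)\vv_n\big)+\big(\beta(s_n)-s_n\beta'(s_n)\big)\dv\vv_n+\beta'(s_n)F_\PP-\e\beta''(s_n)|\na s_n|^2 .
\]
Here $|\beta'(s_n)F_\PP|\le C(1+|\na\vv_n|+\eta_n)$ by \eqref{eq:cone}. Both $|\na\beta(s_n)|^2$ and $|\beta''(s_n)||\na s_n|^2$ are at most $C|\na(1+s_n)^{1/3}|^2$. By Lemmas~\ref{lem:key} and \ref{lem:AL}, a subsequence of $\beta(s_n)$ converges almost everywhere. Then $s_n$ does too, and its limit is finite by Fatou's lemma. We do this for finitely many $\PP$ which span the symmetric matrices, and obtain $\TT_n\to\TT\ge0$ almost everywhere.

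With \eqref{eq:eta}, Lemma~\ref{lem:key} and Vitali's theorem we conclude that
\begin{equation}\label{eq:convpol}
\begin{gathered}
\eta_n\to\eta\ \text{ in }L^2(L^{6/5}),\qquad \TT_n\to\TT,\quad \KK_n\to\KK,\quad\GG_n\to\KK\ \text{ in }L^c(Q),\ c<\tfrac43,\\
\sqrt{\eta_n}\wto\sqrt\eta,\quad \zz\eta_n\wto\zz\eta,\quad (1+\PP:\TT_n)^{1/3}\wto(1+\PP:\TT)^{1/3}\ \text{ in }L^2(H^1),
\end{gathered}
\end{equation}
where $\KK=\TT-\pi(\eta)\I$ and $\PP\in\mathcal P$ is arbitrary. We may also assume that $\eta_n(t)\to\eta(t)$ and $\TT_n(t)\to\TT(t)$ in $L^1(\Omega)$ for almost all $t$.

\subsection{The Navier-Stokes part}
The equations bound the time derivatives of $\int_\Omega\vr_n\varphi$, $\int_\Omega\theta_k(\vr_n)\varphi$ and $\int_\Omega\vr_n\uu_n\varphi$ in $L^2(0,T)$, for each $\varphi\in C_c^\infty(\Omega)$. By the Arzel\`a-Ascoli theorem,
\begin{equation}\label{eq:convfl}
\vr_n\to\vr\text{ in }C_w(L^\gamma),\quad \vr_n\uu_n\to\mm\text{ in }C_w(L^{\frac{2\gamma}{\gamma+1}}),\quad \theta_k(\vr_n)\to\ov{\theta_k}\text{ in }C_w(L^c)
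\end{equation}
for all $c<\infty$ and $k\in\mathbb N$. From now on a bar denotes a weak limit. Since $\gamma>2\gamma/(\gamma+1)>2d/(d+2)$, all three sequences converge strongly in $C(H^{-1})$. Their products with $\uu_n$ therefore converge weakly to the products of the limits. In particular $\mm=\vr\uu$, and $\vr_n\uu_n\otimes\uu_n\wto\vr\uu\otimes\uu$ in $L^1(Q)$.

\subsection{The distribution function}
Consider the setting of Theorem~\ref{thm:FP}. By Lemma~\ref{lem:tail}, the functions $\na_{x,q}\psi_n$, $q\psi_n$, $\vv_n\psi_n$ and $(\na\vv_n)q\psi_n$ are bounded in $L^1(Q\times\R^2)$. Lemma~\ref{lem:AL}, applied on $\Omega\times\{|q|<R\}$ for each $R\in\mathbb N$, gives $\psi_n\to\psi$ almost everywhere and in $L^1(Q\times\{|q|<R\})$. By \eqref{eq:tail}, $\int\jq^2|\psi_n-\psi|\dq\to0$ in $L^1(Q)$. This sequence is bounded in $L^{2r}(Q)$ and $r>1$, so
\begin{equation}\label{eq:convpsi}
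\int_{\R^2}\jq^2|\psi_n-\psi|\dq\to0\ \text{ in }L^2(Q),\qquad \sqrt{\psi_n}\wto\sqrt\psi\ \text{ in }L^2(H^1(\Omega\times\R^2)).
\end{equation}
In particular, the limits $\eta$ and $\TT$ in \eqref{eq:convpol} are the moments of $\psi$.

\section{Limit passing}
We now verify the conditions of Definitions~\ref{def:var} and \ref{def:weak}. The required regularity follows from the bounds of Section~6 by lower semicontinuity.

\subsection{The Navier-Stokes part}
By \eqref{eq:pressure}, \eqref{eq:convpol} and \eqref{eq:convfl}, the limit satisfies the momentum equation with $\ov p$ in place of $p(\vr)$. We identify $\ov p$ by the method of \cite{FNP}.

We write \eqref{eq:id} for the approximate solutions with
\[
B_n=\theta_k(\vr_n),\qquad Z_n=\big(\theta_k(\vr_n)-\vr_n\theta_k'(\vr_n)\big)\dv\uu_n .
\]
We also write it for the limit, with $\Pi=\ov p$, $\GG=\KK$, $B=\ov{\theta_k}$ and the weak limit $Z$ of $Z_n$ in $L^2(Q)$. The four terms on the right-hand side converge for the following reasons.
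\begin{itemize}
\item $\GG_n\to\KK$ strongly in $L^{5/4}(Q)$, and $\cR[B_n]\wto\cR[B]$ in $L^5(Q)$.
\item By the symmetry of $\cR$, the second term equals $\int_Q\uu_n\cdot\big(B_n\cR[\zeta\vr_n\uu_n]-\cR[B_n]\zeta\vr_n\uu_n\big)$. By \eqref{eq:convfl} and Lemma~\ref{lem:comm}, the bracket converges weakly in $L^c(\Omega)$ for each $t$, with some $c>2d/(d+2)$. It is bounded in $L^\infty(L^c)$, so it converges strongly in $L^2(H^{-1})$.
\item $\vr_n\uu_n\to\vr\uu$ strongly in $L^2(H^{-1})$, and $\zeta\cA[Z_n]\wto\zeta\cA[Z]$ in $L^2(H^1_0)$.
\item $\cA[B_n]\to\cA[B]$ uniformly on $Q$ by \eqref{eq:convfl}, and the other factor converges weakly in $L^1(Q)$.
\end{itemize}
Since $\zeta$ is arbitrary, we obtain the effective viscous flux identity
\begin{equation}\label{eq:flux}
\ov{p\,\theta_k}-\ov p\,\ov{\theta_k}=\nu N_k,\qquad\text{where }N_k:=\ov{\theta_k\dv\uu}-\ov{\theta_k}\dv\uu .
\end{equation}

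We have
\[
a|\theta_k(\vr_n)-\theta_k(\vr)|^{\gamma+1}\le\big(p(\vr_n)-p(\vr)\big)\big(\theta_k(\vr_n)-\theta_k(\vr)\big).
\]
By \eqref{eq:flux} the right-hand side converges weakly in $L^1_{loc}(Q)$ to $\nu N_k+(\ov p-p(\vr))(\ov{\theta_k}-\theta_k(\vr))$. The last product is nonpositive, because $p$ is convex and $\theta_k$ is concave. Hence $N_k\ge0$. As $\theta_k$ is bounded, we also get
\[
a\limsup_n\int_Q|\theta_k(\vr_n)-\theta_k(\vr)|^{\gamma+1}\le\nu\int_QN_k=\nu\lim_n\int_Q\big(\theta_k(\vr_n)-\theta_k(\vr)\big)\dv(\uu_n-\uu).
\]
The right-hand side is at most $C\limsup_n\|\theta_k(\vr_n)-\theta_k(\vr)\|_{L^2(Q)}$, and $\gamma+1>2$. So the hypothesis of Lemma~\ref{lem:osc} holds, and $(\vr,\uu)$ is a renormalized solution. Moreover, $\theta_k(\vr)-\ov{\theta_k}$ is bounded in $L^{\gamma+1}(Q)$ and tends to zero in $L^1(Q)$ as $k\to\infty$. It therefore tends to zero in $L^2(Q)$.

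Let $\Lambda_k(z)=z\int_1^z\theta_k(y)y^{-2}\,\mathrm dy$. This function is affine for large $z$ and satisfies $z\Lambda_k'-\Lambda_k=\theta_k$. Approximating it by $\Lambda_k(\cdot+\delta)$, we may use it in \eqref{eq:ren}, both for $\vr_n$ and for $\vr$. These functions lie in $C(L^1)$ and have the same initial value. Hence
\[
\lim_n\int_\Omega\big(\Lambda_k(\vr_n)-\Lambda_k(\vr)\big)(t)=\int_{Q_t}\Big(\big(\theta_k(\vr)-\ov{\theta_k}\big)\dv\uu-N_k\Big)\le C\|\theta_k(\vr)-\ov{\theta_k}\|_{L^2(Q)}.
\]
Since $|\Lambda_k(z)-z\ln z|\le z\ln z\,\mathbf 1_{\{z>k\}}$, letting $k\to\infty$ gives
\[
\limsup_n\int_\Omega\vr_n\ln\vr_n(t)\le\int_\Omega\vr\ln\vr(t)\qquad\text{for all }t .
\]
By strict convexity, $\vr_n\to\vr$ in $L^1(Q)$. Thus $\ov p=p(\vr)$, and condition (i) holds.

\subsection{Polymer density and elastic stress}
By \eqref{eq:v} and \eqref{eq:convpol}, $\eta_n\vv_n\wto\eta\uu$ and $\na\eta_n\wto\na\eta$ in $L^1(Q)$. This gives (ii).

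Let $\Phi$ be admissible, $s_n=\PP:\TT_n$ and $w_n=(1+s_n)^{1/3}$. By Lemma~\ref{lem:chain} the approximate solutions satisfy \eqref{eq:renT} with equality and with velocity $\vv_n$. The functions $\Phi$, $\p_t\Phi$, $\na_x\Phi$, $\Phi_s$, $\Phi_s\TT_n$ and $w_n^2\na_x\Phi_s$, evaluated at $s_n$, are uniformly bounded; for $\Phi_s\TT_n$ this uses \eqref{eq:cone}. They converge almost everywhere, and hence in every $L^c(Q)$ with $c<\infty$. Since $\na s_n=3w_n^2\na w_n$, all terms of $\cL$ pass to the limit, except possibly
\[
-\e\Phi_{ss}|\na s_n|^2=9\e\big|(-\Phi_{ss})^{1/2}w_n^2\,\na w_n\big|^2 .
\]
The factor $(-\Phi_{ss})^{1/2}w_n^2$ is also uniformly bounded and converges almost everywhere. So the vector inside the modulus converges weakly in $L^2(Q)$ to the corresponding expression for the limit. Weak lower semicontinuity of the norm yields \eqref{eq:renT}.

\subsection{The Fokker-Planck equation and its closure}
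Consider the setting of Theorem~\ref{thm:FP}, and let $\varphi$ be as in \eqref{eq:weakFP}. By \eqref{eq:convpsi}, the functions $\int\psi_n\na_x\varphi\dq$ and $\int\psi_n\na_q\varphi\otimes q\dq$ converge strongly in $L^2(Q)$. Together with \eqref{eq:v}, this gives the limits of the two nonlinear terms. Moreover, $\na\psi_n=2\sqrt{\psi_n}\na\sqrt{\psi_n}$ converges weakly in $L^1$. This proves \eqref{eq:weakFP}.

By \eqref{eq:convpsi} we also have $\eta_n\to\eta$ and $\TT_n\to\TT$ in $L^2(Q)$. With \eqref{eq:v} we can therefore pass to the limit in \eqref{eq:OB} in $\mathcal D'(Q)$.

\subsection{The energy inequalities}
The initial energies converge by the choice of $\psi_{0n}$. At time $t$ we use \eqref{eq:convfl} and weak lower semicontinuity for $E_{fl}$, and Fatou's lemma for $E_{pol}$. The quadratic dissipation terms are weakly lower semicontinuous, and $\tr\TT_n-d\eta_n$ converges in $L^1(Q)$. Hence \eqref{eq:energyn} implies \eqref{eq:energy}. This proves Theorem~\ref{thm:OB}.

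For $L=2$ we add \eqref{eq:fluidbal}, \eqref{eq:entropy} and $\zz$ times the first identity in \eqref{eq:etabal}. The coupling terms cancel, and we get \eqref{eq:free} for the approximate solutions, with right-hand side $1/n$. We pass to the limit as before, using \eqref{eq:convpsi} for $D_{kin}$ and Fatou's lemma for $\psi_n\ln(\psi_n/M)+M\ge0$. This proves Theorem~\ref{thm:FP}.\qed

\section{Weak-strong uniqueness}
We prove Theorem~\ref{thm:WS} by the relative energy method \cite{FJN}. Only bounded renormalizations of the stress equation are available, so the elastic part of the relative energy has to be truncated. A truncation serves the same purpose for reaction-diffusion systems in \cite{Fi}.

\subsection{Relative energy}
Let $(\vr,\uu,\eta,\TT)$ be a variational solution and $(\tvr,\tu,\te,\tT)$ a classical solution with the same data. A tilde marks quantities computed from the latter, and constants may depend on both solutions. We write $f(x|y)=f(x)-f(y)-f'(y)(x-y)$ and
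\[
\ww=\uu-\tu,\qquad \WW=\TT-\tT,\qquad z=\sqrt{\eta/\te}-1 .
\]
Choose finitely many $\PP_l\in\mathcal P$ which span the symmetric matrices and satisfy $\sum_l\PP_l=\I/2$. To find them, take a basis of small positive definite matrices and add the remainder. Put $s_l=\PP_l:\TT$ and $y_l=s_l-\tilde s_l$. Let $\Psi\in C^\infty(\R)$ be even and convex, with $\Psi(y)=y^2/2$ for $|y|\le1/2$ and $\Psi'(y)=1$ for $y\ge2$. Then
\[
\Phi_l(t,x,s)=s-\Psi\big(s-\tilde s_l(t,x)\big)
\]
is admissible. We define
\[
\cE=\int_\Omega\Big(\frac12\vr|\ww|^2+H(\vr|\tvr)+G(\eta|\te)+\sum_l\Psi(y_l)\Big).
\]
Up to an additive constant, $\cE=E_{fl}+E_{pol}+I_1+I_2+I_3$, where
\[
I_1=\int_\Omega\Big(\frac12\vr|\tu|^2-\vr\uu\cdot\tu-H'(\tvr)\vr+p(\tvr)\Big),\quad
I_2=\int_\Omega\big(\pi(\te)-G'(\te)\eta\big),\quad
I_3=-\sum_l\int_\Omega\Phi_l .
\]

\emph{The term $I_1$.} We test the continuity equation with $\frac12|\tu|^2-H'(\tvr)$ and the momentum equation with $\tu$. The latter is allowed because all fluxes are integrable and $\na(\chi_n\tu)\to\na\tu$ boundedly. This gives
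\[
[I_1]_0^t=\int_{Q_t}\Big((\Sv+\KK):\na\tu-\vr(\p_t\tu+\uu\cdot\na\tu)\cdot\ww-p(\vr)\dv\tu-\vr(\p_t+\uu\cdot\na)H'(\tvr)+\p_tp(\tvr)\Big).
\]
With $\mathbf f=\tvr^{-1}\dv(\tilde\Sv+\tilde\KK)$, the classical solution satisfies
\[
\p_t\tu+\tu\cdot\na\tu+\na H'(\tvr)=\mathbf f,\qquad (\p_t+\tu\cdot\na)H'(\tvr)=-p'(\tvr)\dv\tu,
\]
and $\int_\Omega\p_tp(\tvr)=\int_\Omega(p(\tvr)-\tvr p'(\tvr))\dv\tu$. Therefore
\begin{equation}\label{eq:I1}
\begin{aligned}
[I_1]_0^t&=\int_{Q_t}\Big((\Sv+\KK):\na\tu+(\tilde\Sv+\tilde\KK):\na\ww+R_1\Big),\\
R_1&=-\vr\,\ww\otimes\ww:\na\tu-p(\vr|\tvr)\dv\tu-(\vr-\tvr)\,\mathbf f\cdot\ww .
\end{aligned}
\end{equation}

\emph{The term $I_2$.} Let $g=G'(\te)$. Then $\te\na g=\na\pi(\te)$ and $\te\p_tg=\p_t\pi(\te)$. Condition (ii) with $\varphi=g$ gives
\[
[I_2]_0^t=\int_{Q_t}\Big(-\eta\,\ww\cdot\na g-(\eta-\te)(\p_t+\tu\cdot\na)g-\te\,\tu\cdot\na g+\e\na\eta\cdot\na g\Big).
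\]
We insert $(\p_t+\tu\cdot\na)g=\e G''(\te)\Delta\te-\pi'(\te)\dv\tu$ and integrate by parts. The result is
\begin{equation}\label{eq:I2}
\begin{aligned}
&[I_2]_0^t-\e\int_{Q_t}\big(4L|\na\sqrt\eta|^2+2\zz|\na\eta|^2\big)\\
&\qquad=\int_{Q_t}\Big(\pi(\eta)\dv\tu+\pi(\te)\dv\ww-4\e L\te|\na z|^2-2\e\zz|\na(\eta-\te)|^2+R_2\Big),\\
&R_2=-\zz(\eta-\te)^2\dv\tu-(\eta-\te)\,\ww\cdot\na g .
\end{aligned}
\end{equation}

\emph{The term $I_3$.} We drop the index $l$ for a moment and evaluate $\Psi$ at $y$. For $\Phi=\Phi_l$ and $F=F_{\PP_l}(\uu,\eta,\TT)$,
\[
\cL=\Psi'(\p_t\tilde s+\uu\cdot\na\tilde s)+(s\Psi'-\Psi)\dv\uu+(1-\Psi')F+\e\Psi''\na y\cdot\na s .
\]
We insert \eqref{eq:s} for $\tilde s$ and integrate $\e\Psi'\Delta\tilde s$ by parts. The diffusion terms then add up to $\e\Psi''|\na y|^2\ge0$. So \eqref{eq:renT} implies
\[
-\Big[\int_\Omega\Phi\Big]_0^t\le\int_{Q_t}\Big(-F+\Psi'\big(F-\tilde F-\ww\cdot\na\tilde s\big)+(\Psi-y\Psi')\dv\tu+(\Psi-s\Psi')\dv\ww\Big).
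\]
We sum over $l$ and use $\sum_lF_{\PP_l}=F_{\I/2}$ together with \eqref{eq:Fhalf}. With $\Psi_l=\Psi(y_l)$ and $\Psi_l'=\Psi'(y_l)$ we obtain
\begin{equation}\label{eq:I3}
\begin{aligned}
[I_3]_0^t&\le\int_{Q_t}\Big(-\TT:\na\uu+\sigma(\tr\TT-d\eta)+2\sum_l\Psi_l'\PP_l\TT:\na\ww+R_3\Big),\\
R_3&=\sum_l\Psi_l'\Big(2\PP_l\WW:\na\tu+2\sigma\big((\eta-\te)\tr\PP_l-y_l\big)-\ww\cdot\na\tilde s_l\Big)\\
&\quad+\sum_l\Big((\Psi_l-y_l\Psi_l')\dv\tu+(\Psi_l-s_l\Psi_l')\dv\ww\Big).
\end{aligned}
\end{equation}

We now add \eqref{eq:energy}, \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:I3}. The terms with $\pi$ and with $\sigma(\tr\TT-d\eta)$ cancel. Since $\cE(0)=0$, inequality \eqref{eq:korn} gives
\begin{equation}\label{eq:rel}
\cE(t)+\int_{Q_t}\big(\mu|\na\ww|^2+4\e L\te|\na z|^2\big)\le\int_{Q_t}\big(\mathbf X:\na\ww+R_1+R_2+R_3\big)
\end{equation}
for almost all $t$, where $\mathbf X=2\sum_l\Psi_l'\PP_l\TT-\WW$.

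\subsection{Estimates of the remainders}
Let $m=\min(1,|\WW|)$. Since the $\PP_l$ span the symmetric matrices,
\[
m^2\le m|\WW|\le C\sum_l\Psi_l,\qquad |\Psi_l'|+|\Psi_l-s_l\Psi_l'|\le Cm,\qquad |\Psi_l-y_l\Psi_l'|\le Cm^2 .
\]
The main point is that $|\mathbf X|\le Cm$ as well. Indeed, by \eqref{eq:cone} there is $C_0$ such that $\tr\TT\ge C_0$ implies $y_l\ge2$ for all $l$. On this set $m$ is bounded below and all $\Psi_l'=1$, so $\mathbf X=\TT-\WW=\tT$. On the complement $\TT$ is bounded, and $|\mathbf X|\le C|\WW|\le Cm$.

Next, $|\eta-\te|\le C(|z|+z^2)$ and $z^2+\zz(\eta-\te)^2\le CG(\eta|\te)$. Since $\|z\|_2$ is bounded in time, for every $\delta>0$ we have
\[
\int_\Omega z^2|\ww|\le\|z\|_2\|z\|_3\|\ww\|_6\le C\|z\|_2^{3/2}\|z\|_{H^1}^{1/2}\|\na\ww\|_2\le\delta\big(\|\na\ww\|_2^2+\|\na z\|_2^2\big)+C_\delta\cE .
\]
Finally, $p(\vr|\tvr)=(\gamma-1)H(\vr|\tvr)$. Where $\vr\le2\max\tvr$ we have $|\vr-\tvr|^2\le CH(\vr|\tvr)$. Elsewhere
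\[
|\vr-\tvr||\ww|\le\vr+\vr|\ww|^2\le CH(\vr|\tvr)+\vr|\ww|^2 .
\]
With the inequalities of Young and Poincar\'e, these bounds give
\[
\int_\Omega\big(|\mathbf X||\na\ww|+|R_1|+|R_2|+|R_3|\big)\le\delta\big(\|\na\ww\|_2^2+\|\na z\|_2^2\big)+C_\delta\cE
\]
for every $\delta>0$. For small $\delta$ the first term is absorbed in \eqref{eq:rel}. Gronwall's lemma yields $\cE=0$ almost everywhere, which proves Theorem~\ref{thm:WS}.\qed

\section{Conclusion and Outlook}
We have shown that the compressible Hookean dumbbell model has global weak solutions in two dimensions, and that their moments solve the Oldroyd-B system of \cite{BLS}. In three dimensions the $L^{4/3}$ bound for the stress excludes a defect in the momentum equation and is sufficient for the compactness of the density. This gives global variational solutions of the compressible Oldroyd-B model, which are unique when a classical solution exists.

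Two questions remain open in three dimensions. The first is whether \eqref{eq:renT} holds with equality. This would follow from strong convergence of the gradients of the truncated stress. The second is existence for the kinetic model. It requires a substitute for Lemma~\ref{lem:tail}, whose proof uses $d=2$.

\section{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Let $\bb=(\na\vv-\sigma\I)q$ and $V(t)=1+\|\na\vv(t)\|_\infty$. The equation reads
\[
\p_t\psi+\dv_x(\vv\psi)+\dv_q(\bb\psi)=\e\Delta_x\psi+\sigma\Delta_q\psi .
\]
All integrals below are taken over $\Omega\times\R^d$.

\emph{Existence and uniqueness.} Replace $\bb$ by $\bb_R=\chi(q/R)\bb$, where $R\ge1$ and $\chi\in C_c^\infty(\R^d)$ equals one near the origin. The drifts then lie in $L^2(L^\infty)$. The Galerkin method gives a solution in $L^2(H^1)$ with time derivative in $L^2((H^1)^*)$. Testing with its negative part and using Gronwall's lemma shows that it is nonnegative. We have $|\bb_R|\le CV\jq$ and $|\dv_q\bb_R|\le CV$. The weight $\omega=\min(\jq,N)^k$ satisfies $\jq|\na\omega|\le k\omega$. We test with $\omega^2\psi$ and integrate the drift terms by parts. This gives
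\[
\frac{\mathrm d}{\mathrm dt}\int\omega^2\psi^2+\min(\e,\sigma)\int\omega^2|\na_{x,q}\psi|^2\le C_kV\int\omega^2\psi^2,
\]
uniformly in $N$ and $R$. Letting $N\to\infty$, we bound $\jq^k\psi$ in $L^\infty(L^2)\cap L^2(H^1)$ for all $k$. Then $\jq^k\bb_R\psi$ and $\jq^k\vv\psi$ are bounded in $L^2(L^2)$, which gives the bound for $\jq^k\p_t\psi$. A weak limit as $R\to\infty$ is the required solution. The same estimate with $k=0$ proves uniqueness.

\emph{Entropy inequality.} Let $\xi=\jq^{-d-1}$, $\delta\in(0,1)$ and $g=\psi+\delta\xi$. Then $g$ solves the same equation with the source $\delta f$, where
\[
f=\xi\dv\vv+\dv_q(\bb\xi)-\sigma\Delta\xi,\qquad |f|\le CV\xi,\qquad \int f=0 .
\]
The function $\ln g=\ln(1+\psi/(\delta\xi))+\ln(\delta\xi)$ is an allowed test function. Indeed, the first summand lies in $L^2(H^1)$, and the second is a smooth function of $q$ with logarithmic growth. Since $\dv\vv+\dv_q\bb=2\dv\vv-\sigma d$, we obtain
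\[
\frac{\mathrm d}{\mathrm dt}\int g\ln g+4\int\big(\e|\na_x\sqrt g|^2+\sigma|\na_q\sqrt g|^2\big)=\int g\,(\sigma d-2\dv\vv)+\delta\int f\ln g .
\]
The last term is at most $CV\delta(1+|\ln\delta|)$. We integrate in time and let $\delta\to0$. Dominated convergence and lower semicontinuity give
\[
\Big[\int\psi\ln\psi\Big]_0^t+4\int_0^t\!\!\int\big(\e|\na_x\sqrt\psi|^2+\sigma|\na_q\sqrt\psi|^2\big)\le\int_{Q_t}\eta\,(\sigma d-2\dv\vv).
\]
We add the integral of \eqref{eq:s} for $\PP=\I/2$ and use
\[
\int_{\R^d}|2\na_q\sqrt\psi+q\sqrt\psi|^2\dq=4\int_{\R^d}|\na_q\sqrt\psi|^2\dq-2d\eta+\tr\TT .
\]
This yields \eqref{eq:entropy}.
\end{proof}

\end{document}
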